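# A SHORT PROOF OF THE TOROIDAL SCHUR DUALITY

Claude

*Autonomous unpublished manuscript*

Jimbo's duality [J] turns a module $M$ over the Hecke algebra $\mathbf H$ into the $U_q(\mathfrak{sl}(n+1))$-module $M\otimes_{\mathbf H}V^{\otimes l}$. Varagnolo and Vasserot [VV] proved that, if $l+1<n$, this construction lifts to an equivalence between the modules over Cherednik's double affine Hecke algebra and a category of modules over the toroidal quantum group of [GKV]. The purpose of this note is to deduce their theorem directly from Jimbo's. The proof in [VV] applies the affine duality of [CP] to two subalgebras, computes the Drinfeld currents by means of Beck's theorem [B] and Lusztig's braid operators, and checks that these currents are compatible with a rotation of the Dynkin diagram. The super version [Lu] keeps this plan, with coproduct formulas in place of the braid operators (see also [Gu] and [CGL] for the Yangian and classical cases).

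We need none of these steps, because no toroidal relation has to be verified for a general $M$. We start from the inverse functor and prove that it matches submodules. It is then fully faithful, and its image is closed under direct sums, submodules and quotients. So it is enough to find one toroidal module whose Hecke module contains a free module, and a tensor product of vector representations has this property. The argument works for all $l<n$, a bound which cannot be improved in general.

Several ingredients are borrowed. Reading the Hecke action on tensors with distinct entries is the classical Schur functor, as used in [CP] and [VV], and lemma 4.1 is a variant of [CP, 4.5]. Realizing the rotation element by Chevalley generators is familiar from affine Schur algebras [DG]. The modules of 5.1, 5.2 and 6.3 are taken from [FJMM]. Since the parameters are generic there, we verify the relations again.

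## 1. Presentation of the toroidal Hecke algebra.

Throughout, $q,d\in\mathbb C^\times$, $q$ is not a root of unity, and $1\le l<n$. Put
$$N=n+1,\qquad x=d^{-N}q^{N},\qquad [2]=q+q^{-1}.$$
The parameters $c$ and $y$ of [VV] are equal to $1$.

**1.1. Definition.** *The algebra $\mathbf H$ is generated by $T_1,\dots,T_{l-1}$, with the braid relations and $(T_a+1)(T_a-q^2)=0$. The algebra $\ddot{\mathbf H}$ is generated by $\mathbf H$ and invertible elements $\pi,Y_1,\dots,Y_l$, with the relations*
$$Y_aY_b=Y_bY_a,\qquad T_a^{-1}Y_aT_a^{-1}=q^{-2}Y_{a+1},\qquad T_aY_b=Y_bT_a\quad(b\ne a,a+1),\tag{1.1.1}$$
*and the condition that $Y_a$, $T_a$ extend to families indexed by $a\in\mathbb Z$ such that*
$$\pi Y_a\pi^{-1}=Y_{a+1},\qquad Y_{a+l}=xY_a,\qquad \pi T_a\pi^{-1}=T_{a+1},\qquad T_{a+l}=T_a.\tag{1.1.2}$$

If $l=1$ there is no $T_a$. This is Cherednik's usual presentation [C]. The generators $X_a$ of [VV, 1.1] are given by $\pi=q^{1-l}X_1T_1\cdots T_{l-1}$ and $X_{a+1}=q^{-2}T_aX_aT_a$. Under this standard change of generators of the affine Hecke algebra, the two mixed relations of [VV, 1.1] become $\pi Y_1\pi^{-1}=Y_2$ and $\pi^lY_1\pi^{-l}=xY_1$.

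**1.2.** Let $\hat{\mathfrak S}$ be the group of bijections $\rho$ of $\mathbb Z$ such that $\rho(a+l)=\rho(a)+l$. It is generated by the shift $\tau:a\mapsto a-1$ and, if $l>1$, the periodic transpositions $\sigma_a$ of $a$ and $a+1$. For each $\rho$ fix an expression $\rho=\sigma_{a_p}\cdots\sigma_{a_1}\tau^r$ with $p=\ell(\rho)$ minimal, and put $T_\rho=\pi^rT_{a_1}\cdots T_{a_p}$. The elements $Y^\mu T_\rho$, with $\mu\in\mathbb Z^l$ and $\rho\in\hat{\mathfrak S}$, span $\ddot{\mathbf H}$. This is the easy half of the PBW theorem [C], obtained by moving the $Y_a$ to the left.

## 2. Presentation of the toroidal quantum group.

**2.1.** Put $\delta(z)=\sum_{r\in\mathbb Z}z^r$ and $\theta_m(z)=(q^mz-1)/(z-q^m)$. For $i,j\in\mathbb Z/N$ set
$$g_{ii}(z)=\theta_2(z),\qquad g_{j\pm1,j}(z)=\theta_{-1}(d^{\pm1}z),\qquad g_{ij}(z)=1\ \text{ otherwise}.$$
Note that $g_{ij}(z)\,g_{ji}(1/z)=1$. The expansions of a rational function $\varphi$ at $\infty$ and at $0$ are written $\varphi^+$ and $\varphi^-$.

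**Definition.** *The algebra $\ddot{\mathbf U}$ is generated by the coefficients of the series*
$$e_i(z)=\sum_{r\in\mathbb Z}e_{i,r}z^{-r},\qquad f_i(z)=\sum_{r\in\mathbb Z}f_{i,r}z^{-r},\qquad k_i^\pm(z)=k_i^{\pm1}+\sum_{r>0}k_{i,\pm r}z^{\mp r},$$
*where $i\in\mathbb Z/N$. The coefficients of all the $k_i^\pm(z)$ commute, and*
$$k_i^\pm(z)e_j(w)=g^\pm_{ij}(z/w)\,e_j(w)k_i^\pm(z),\qquad k_i^\pm(z)f_j(w)=g^\pm_{ij}(z/w)^{-1}f_j(w)k_i^\pm(z),\tag{2.1.1}$$
$$(q-q^{-1})[e_i(z),f_j(w)]=\delta_{ij}\,\delta(z/w)\bigl(k_i^+(z)-k_i^-(z)\bigr),\tag{2.1.2}$$
$$e_i(z)e_j(w)=g_{ij}(z/w)\,e_j(w)e_i(z),\qquad f_i(z)f_j(w)=g_{ij}(z/w)^{-1}f_j(w)f_i(z),\tag{2.1.3}$$
$$\operatorname{Sym}_{z_1,z_2}\bigl(e_i(z_1)e_i(z_2)e_j(w)-[2]e_i(z_1)e_j(w)e_i(z_2)+e_j(w)e_i(z_1)e_i(z_2)\bigr)=0.\tag{2.1.4}$$
*In (2.1.3) the denominators are cleared. Relation (2.1.4) is imposed for $j=i\pm1$, and also with $f$ in place of $e$.*

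Write $e_i=e_{i,0}$ and $f_i=f_{i,0}$. Every $\ddot{\mathbf U}$-module is a module over $\mathbf U=U_q(\mathfrak{sl}(N))$ through $e_i,f_i,k_i^{\pm1}$, $1\le i\le n$.

**2.2.** For every integer $i$ put
$$E_i(z)=e_i(q^{i-N}d^{-i}z)=\sum_rE_{i,r}z^r,$$
and define $F_i(z)$, $K_i^\pm(z)$ by the same substitution. Then $E_{i+N}(z)=E_i(xz)$, and likewise for $F$ and $K^\pm$. For $|i-j|\le1$ the new series satisfy the relations of 2.1 with $d$ replaced by $q$. Define $h_i$ by
$$K_i^-(z)=k_i^{-1}\bigl(1-(q-q^{-1})h_iz+\cdots\bigr).$$
We get in particular
$$[h_i,E_{i,r}]=[2]E_{i,r+1},\qquad [h_{i\pm1},E_{i,r}]=-q^{\pm1}E_{i,r+1},\qquad [E_{i,1},f_i]=k_i^{-1}h_i,\tag{2.2.1}$$
$$(z-w)E_i(z)E_{i+1}(w)=(q^{-1}z-qw)E_{i+1}(w)E_i(z).\tag{2.2.2}$$
The first two formulas of (2.2.1) hold for $F$ with the opposite sign. The coefficient of $z^{-1}$ in $K_i^+(z)$ gives similar formulas which lower $r$. Hence

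$(*)$ *the coefficients of $E_{i+1}(z)$, $F_{i+1}(z)$ lie in the algebra generated by $e_{i+1}$, $f_{i+1}$, $k_i^{\pm1}$ and the coefficients of $E_i(z)$, $F_i(z)$.*

**2.3.** Let $V$ be the vector representation of $\mathbf U$. It has a basis $v_1,\dots,v_N$ with $e_iv_{i+1}=v_i$ and $f_iv_i=v_{i+1}$. The algebra $\mathbf U$ acts on $V^{\otimes l}$ through
$$\Delta e_i=e_i\otimes k_i+1\otimes e_i,\qquad \Delta f_i=f_i\otimes1+k_i^{-1}\otimes f_i,\qquad\Delta k_i=k_i\otimes k_i.$$
The element $T_a$ acts on the factors $a,a+1$ by the operator $T$ determined by the quadratic relation and by $T(v_i\otimes v_i)=q^2v_i\otimes v_i$, $T(v_i\otimes v_j)=qv_j\otimes v_i$ for $i<j$.

A $\mathbf U$-module has **level** $l$ if it is a direct sum of simple submodules of $V^{\otimes l}$. By complete reducibility [L], this means that it is a sum of weight spaces $W_\lambda$, where $\lambda\in\mathbb N^N$ has sum $l$ and $k_i$ acts on $W_\lambda$ by $q^{\lambda_i-\lambda_{i+1}}$.

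**Theorem** (Jimbo [J], see also [CP, 4.1]). *The functor $J(M)=M\otimes_{\mathbf H}V^{\otimes l}$ is an equivalence from right $\mathbf H$-modules to $\mathbf U$-modules of level $l$.*

No finiteness condition is needed, since on both sides every module is a direct sum of finite dimensional simple ones. If $j_1<\dots<j_l$, the vector $v_{\mathbf j}=v_{j_1}\otimes\dots\otimes v_{j_l}$ freely generates its weight space over $\mathbf H$. So $m\mapsto m\otimes v_{\mathbf j}$ is a bijection from $M$ onto a weight space of $J(M)$.

**2.4.** Let $\mathcal C$ be the category of $\ddot{\mathbf U}$-modules of level $l$ with trivial central charge, that is, with $k_0k_1\cdots k_n=1$. Read the indices of a weight modulo $N$. Then $E_{i,r}$ adds $\varepsilon_i-\varepsilon_{i+1}$ to the weight and $F_{i,r}$ subtracts it, so the modules in $\mathcal C$ are automatically integrable.

Moreover $E_i(z)$ kills $W_\lambda$ if $\lambda_{i+1}=0$, and $F_i(z)$ kills it if $\lambda_i=0$. By (2.1.2) it follows that $h_iW_\lambda=0$ if $\lambda_i=\lambda_{i+1}=0$, and that $e_i$, $f_i$ are inverse bijections between the weight spaces with $(\lambda_i,\lambda_{i+1})=(0,1)$ and $(1,0)$.

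## 3. Construction of the inverse functor.

Fix $W\in\mathcal C$ and write $W=J(M)$ as a $\mathbf U$-module. Operators on $M$ are written on the right.

**3.1.** A **configuration** is a strictly increasing map $s:\mathbb Z\to\mathbb Z$ such that $s_{a+l}=s_a+N$. We say that the particle $a$ sits at the site $s_a$. The other sites are **free**, and there are $N-l\ge2$ of them in each period. Let $\omega$ be the configuration with $\omega_a=a$ for $1\le a\le l$. If $s_a=i+1$ and $i$ is free, the **step at** $i$ replaces $s$ by the configuration $s^a$ in which all the $s_{a+rl}$ are lowered by one. Pushing particles to the left shows two facts.

(A) Any two configurations are joined by steps and inverse steps.

(B) Suppose that two configurations have the same particles at the sites $i$ and $i+1$, which are not both free. Then they are joined by steps and inverse steps at sites $j\not\equiv i,i\pm1$ modulo $N$.

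By 2.4 there is an automorphism $\pi$ of the vector space $M$ such that
$$e_0(m\otimes v_1\otimes\mathbf v)=m\pi\otimes\mathbf v\otimes v_N\tag{3.1.1}$$
for $\mathbf v=v_2\otimes\dots\otimes v_l$. Applying $f_2,\dots,f_{n-1}$, which commute with $e_0$, we get (3.1.1) for all $\mathbf v=v_{j_2}\otimes\dots\otimes v_{j_l}$ with $1<j_2<\dots<j_l<N$.

Given a configuration $s$, let $r$ be the largest integer with $s_r\le0$, and put
$$\langle m,s\rangle=m\pi^r\otimes v_{s_{r+1}}\otimes\dots\otimes v_{s_{r+l}}.$$
This identifies $M$ with a weight space of $W$, which we call $W_s$. For any step $s\to s^a$ at $i$ we have
$$e_i\langle m,s\rangle=\langle m,s^a\rangle.\tag{3.1.2}$$
This is clear if $i\not\equiv0$, and it is (3.1.1) if $i\equiv0$. The definition also gives
$$\langle m\pi,s\rangle=\langle m,s\circ\tau\rangle.\tag{3.1.3}$$

**3.2. Lemma.** *There are automorphisms $Y_a$ and, if $l>1$, endomorphisms $C_a$ of $M$ ($a\in\mathbb Z$) such that, for every configuration $s$,*

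(i) *if $s_a=i+1$ and $i$ is free, then*
$$E_i(z)\langle m,s\rangle=\langle m\,\delta(zY_a),s^a\rangle,\qquad F_i(z)\langle m,s^a\rangle=\langle m\,\delta(zY_a),s\rangle;$$

(ii) *if $s_a=i$ and $s_{a+1}=i+1$, then $e_if_i\langle m,s\rangle=f_ie_i\langle m,s\rangle=\langle mC_a,s\rangle$.*

*Proof.* First fix $s$ and $a$. In case (i), view $E_{i,r}:W_s\to W_{s^a}$ and $F_{i,r}:W_{s^a}\to W_s$ as operators on $M$. They are the identity for $r=0$. On $W_s$ the product $F_{i,r'}E_{i,r}=-[E_{i,r},F_{i,r'}]$ depends only on $r+r'$. Hence $E_{i,r}=F_{i,r}=Y^r$ for an automorphism $Y$. In case (ii), $k_i=1$ on $W_s$, so $e_if_i=f_ie_i$ there, and this defines an operator $C$.

If $j\not\equiv i,i\pm1$, then $e_j$ commutes with $E_i(z)$ and $F_i(z)$. By (B) and (3.1.2), $Y$ and $C$ therefore depend only on $a$ and $i$. It remains to compare $i$ with $i+1$.

For $Y$, choose $s$ with $s_a=i+2$ and with $i$, $i+1$ free. This is possible because $l\le N-2$. As $E_i(z)$ kills $W_s$, the coefficient of $zw$ in (2.2.2) gives $e_iE_{i+1,1}=E_{i,1}e_{i+1}$ on $W_s$. So the two operators $Y$ agree.

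For $C$, choose $s$ with $s_a=i+1$, $s_{a+1}=i+2$ and $i$ free. By 2.4 we have, on $W_s$,
$$(e_if_i)\,e_{i+1}e_i=e_ie_{i+1}(f_ie_i)=e_ie_{i+1}=(e_{i+1}f_{i+1})\,e_ie_{i+1}=e_{i+1}e_i\,(f_{i+1}e_{i+1}).$$
Since $e_{i+1}e_i$ performs two steps, the two operators $C$ agree. $\square$

**3.3. Proposition.** *The operators $\pi$ and $Y_a$ make the $\mathbf H$-module $M$ an $\ddot{\mathbf H}$-module.*

*Proof.* Since $f_ae_a(v_a\otimes v_{a+1})=v_{a+1}\otimes v_a+q^{-1}v_a\otimes v_{a+1}$, we have $T_a=qC_a-1$ for $1\le a<l$. Define $T_a$ by this formula for all $a$. The particle $a$ of $s$ is the particle $a+1$ of $s\circ\tau$, so (3.1.3) gives $\pi Y_a=Y_{a+1}\pi$ and $\pi T_a=T_{a+1}\pi$. The periodicity in 2.2 gives $Y_{a+l}=xY_a$ and $T_{a+l}=T_a$. This proves (1.1.2), and we may now assume $l>1$.

By lemma 3.2 and the last formula of (2.2.1), $h_i$ acts on $W_s$ as
$$qY_a\ \text{ if $s_a=i$ and $i+1$ is free},\qquad -q^{-1}Y_a\ \text{ if $s_a=i+1$ and $i$ is free}.$$
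For $2\le a<l$ the element $h_0$ commutes with $f_ae_a$. Taking $s=\omega$ we find that $Y_1$ commutes with $T_2,\dots,T_{l-1}$.

Next take $s$ with $s_1=1$, $s_2=2$, and with $0$ and $3$ free. On $W_s$ we have
$$h_0=-q^{-1}Y_1,\qquad h_2=qY_2,\qquad h_1=qY_1-q^{-1}Y_2,$$
the last because $e_0h_1=h_1e_0+qE_{0,1}$. In particular $Y_1Y_2=Y_2Y_1$. Let $v=\langle m,s\rangle$. By 2.4 we have $h_0f_1v=h_2e_1v=0$, and by (2.2.1) we have $E_{1,1}=-q[h_0,e_1]=-q^{-1}[h_2,e_1]$. Thus
$$E_{1,1}f_1v=-q\,h_0e_1f_1v=\langle mC_1Y_1,s\rangle,\qquad f_1E_{1,1}v=q^{-1}f_1e_1h_2v=\langle mY_2C_1,s\rangle.$$
The difference of these vectors is $h_1v$, so $(C_1-q)Y_1=Y_2(C_1-q^{-1})$. As $C_1-q=qT_1^{-1}$ and $C_1-q^{-1}=q^{-1}T_1$, this reads $T_1^{-1}Y_1T_1^{-1}=q^{-2}Y_2$.

Conjugation by the powers of $\pi$ now gives the second and third relations of (1.1.1). Finally $Y_1$ commutes with $Y_2,T_2,\dots,T_{l-1}$, hence with $Y_2,\dots,Y_l$, and conjugation gives the first relation. $\square$

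Denote this $\ddot{\mathbf H}$-module by $G(W)$. A morphism of $\mathcal C$ equals $J(\varphi)$ for a unique $\mathbf H$-linear map $\varphi$, and $\varphi$ commutes with $\pi$ and the $Y_a$ by their definitions. So $G$ is a faithful functor. It is exact and commutes with direct sums.

## 4. Description of the submodules.

**4.1. Lemma.** *Let $D:W\to W'$ be a linear map between $\mathbf U$-modules of level $l$ which adds $\varepsilon_N-\varepsilon_1$ to the weights and commutes with $f_1,\dots,f_n$ and $e_2,\dots,e_{n-1}$. Suppose that $DW_\lambda=0$ whenever $\lambda_1=1$, $\lambda_N=0$ and all the $\lambda_i$ are at most $1$. Then $D=0$. The same holds after exchanging $e$ with $f$, and the entries $1$ and $N$ of the weights.*

*Proof.* Suppose that $D\ne0$. Its image $I$ is a sum of weight spaces, stable under $f_1,\dots,f_n,e_2,\dots,e_{n-1}$. The module $W$ is generated under the $f_i$ by highest weight vectors, and these have $\lambda_N=0$ because $l<N$. So $I$ has a weight $\mu$ with $\mu_N=1$.

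Applying $f_1,\dots,f_{n-1}$ as long as possible, we reach a nonzero vector of $I$ whose weight satisfies $\mu_1\le\dots\le\mu_n$ and $\mu_N=1$. Then $\mu_1=0$, since $\mu_1+\dots+\mu_n=l-1<n$.

Under the $e_i,f_i$ with $2\le i\le n-1$, this vector generates a sum of simple modules whose highest weights $(\mu_2,\dots,\mu_n)$ are partitions of $l-1\le n-1$. Each of them has the weight $(1,\dots,1,0,\dots,0)$. Thus $I$ has the weight $(0,1,\dots,1,0,\dots,0,1)$, contrary to the hypothesis. For the last assertion, reverse the order of the indices. $\square$

**4.2. Proposition.** *If $W\in\mathcal C$ and $M'$ is an $\ddot{\mathbf H}$-submodule of $G(W)$, then $J(M')$ is a $\ddot{\mathbf U}$-submodule of $W$.*

*Proof.* Consider the maps $J(M')\to W/J(M')$ induced by $E_{0,r}$ and $F_{0,r}$. They have the commutation properties required in lemma 4.1, by (2.1.2) and (2.1.3). They vanish on the required weight spaces by lemma 3.2(i), since $M'$ is stable under $\pi^{\pm1}$ and the $Y_a^{\pm1}$. So they are zero, and $J(M')$ is stable under $E_0(z)$ and $F_0(z)$. Now apply $(*)$ for $i=0,1,\dots,n-1$. $\square$

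## 5. Construction of a generic module.

Let $R=\mathbb C(u_1,\dots,u_l)$ be the field of rational functions in $l$ variables.

**5.1.** For $u\in R^\times$ let $L(u)$ be the $R$-vector space with basis $\xi_j$, $j\in\mathbb Z$. For all $j\in\mathbb Z$ put
$$E_j(z)\xi_{j+1}=\delta(uz)\xi_j,\qquad F_j(z)\xi_j=\delta(uz)\xi_{j+1},$$
$$K_j(z)\xi_j=\theta_1(quz)\xi_j,\qquad K_j(z)\xi_{j+1}=\theta_{-1}(q^{-1}uz)\xi_{j+1}.$$
Extend these formulas by the periodicity of 2.2. In all remaining cases $E$ and $F$ act by $0$ and $K$ acts by $1$. Let $K_j^\pm(z)$ be the expansions of $K_j(z)$.

This is a $\ddot{\mathbf U}$-module. Indeed, the eigenvalue of $K_i(z)$ on $\xi_j$, divided by its eigenvalue on $\xi_{j+1}$, is $\theta_2(uz)$ for $i=j$, is $\theta_{-1}(q^{\pm1}uz)$ for $i=j\pm1$, and is $1$ for $i\not\equiv j,j\pm1$. This gives (2.1.1). Relation (2.1.2) follows from
$$\theta_1(qz)=q+\frac{q-q^{-1}}{z-1},\qquad\theta_{-1}(q^{-1}z)=q^{-1}-\frac{q-q^{-1}}{z-1}.$$
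The only nonzero products in (2.1.3) are $E_i(z)E_{i+1}(w)$ and $F_{i+1}(w)F_i(z)$, and they are killed by $z-w$, as required. Each term of (2.1.4) is zero, because between two applications of $E_i$ (or of $F_i$) the index must move $N-1\ge2$ times.

**5.2.** Put $L=L(u_1)\otimes_R\dots\otimes_RL(u_l)$. Following Drinfeld's coproduct, let $K_i(z)$ act on $L$ by $K_i(z)^{\otimes l}$, and let $E_i(z)$, $F_i(z)$ act by the sums over $a=1,\dots,l$ of
$$E_i^a(z)=1^{\otimes a-1}\otimes E_i(z)\otimes K_i(z)^{\otimes l-a},\qquad F_i^a(z)=K_i(z)^{\otimes a-1}\otimes F_i(z)\otimes1^{\otimes l-a}.$$
Here and below, a rational function which multiplies a $\delta$-function is evaluated on its support. The factor $a$ imposes $z\in\mathbb C^\times u_a^{-1}$, where the eigenvalues of $K_i(z)$ on the other factors have neither zero nor pole. So $E_i^a(z)$ and $F_i^a(z)$ are well defined, and they move the $a$-th index exactly when $E_i(z)$ and $F_i(z)$ do so in $L(u_a)$, with a nonzero coefficient.

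**Lemma.** *These operators make $L$ an object of $\mathcal C$.*

*Proof.* Write $g_{ij}$ for the structure functions of the rescaled series. Relation (2.1.1) holds term by term. Using it in the factors $a$ and $b$, together with $g_{ij}(z)g_{ji}(1/z)=1$, we get for $a\ne b$
$$E_i^a(z)E_j^b(w)=g_{ij}(z/w)E_j^b(w)E_i^a(z),\qquad F_i^a(z)F_j^b(w)=g_{ij}(z/w)^{-1}F_j^b(w)F_i^a(z),$$
and $[E_i^a(z),F_j^b(w)]=0$. For $a=b$ the two displayed identities hold with cleared denominators, by 5.1. This proves (2.1.3).

By 5.1 again, (2.1.2) reduces to the identity
$$\varphi^+-\varphi^-=\sum_a(\varphi_a^+-\varphi_a^-)\prod_{b\ne a}\varphi_b,$$
where $\varphi=\prod_a\varphi_a$ and $\varphi_a$ is an eigenvalue of $K_i(z)$ on $L(u_a)$. It follows from the partial fraction expansion of $\varphi$, since the poles of the $\varphi_a$ are simple and distinct.

The left side of (2.1.4) is the sum over $a,b,c$ of
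$$S=(A_1A_2+A_2A_1)B-[2](A_1BA_2+A_2BA_1)+B(A_1A_2+A_2A_1),$$
where $A_1=E_i^a(z_1)$, $A_2=E_i^b(z_2)$ and $B=E_j^c(w)$. If $a=b$, every term vanishes as in 5.1. Otherwise we may assume by symmetry that $b\ne a,c$. Rescale $w$ so that $g_{ij}$ becomes $\theta_{-1}$. Then $A_2A_1=\alpha A_1A_2$ and $A_2B=\beta BA_2$, with $\alpha=\theta_2(z_2/z_1)$ and $\beta=\theta_{-1}(z_2/w)$. Moving $A_2$ to the right,
$$\begin{aligned}S&=(\beta+\alpha\beta-[2])\,A_1BA_2+(1+\alpha-[2]\alpha\beta)\,BA_1A_2\\[2pt]
&=\frac{(q^3-q^{-1})z_2}{(z_2-q^2z_1)(qz_2-w)}\Bigl((qz_1-w)A_1B-(z_1-qw)BA_1\Bigr)A_2.\end{aligned}$$
The bracket is the quadratic relation between $A_1$ and $B$, so $S=0$. For $F$, replace $q$ by $q^{-1}$ in this computation.

Finally, for every $i$ the element $k_i$ acts on $\xi_{j_1}\otimes\dots\otimes\xi_{j_l}$ by $q^{\lambda_i-\lambda_{i+1}}$, where $\lambda_i$ counts the $j_a\equiv i$. So $L$ has level $l$ and trivial central charge. $\square$

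**5.3. Proposition.** *The $\ddot{\mathbf H}$-module $G(L)$ contains a free module of rank one.*

*Proof.* The field $R$ acts on $G(L)$ and commutes with $\ddot{\mathbf H}$. For a configuration $s$, the vectors
$$\xi_{s\rho}=\xi_{s_{\rho(1)}}\otimes\dots\otimes\xi_{s_{\rho(l)}},\qquad\rho\in\hat{\mathfrak S},$$
form an $R$-basis of $L_s$. Define a basis $(m_\rho)$ of $G(L)$ by $\langle m_\rho,\omega\rangle=\xi_{\omega\rho}$. A step sends $\xi_{s\rho}$ to a nonzero multiple of $\xi_{s^a\rho}$. Hence, by (A), $\langle m_\rho,s\rangle\in R^\times\xi_{s\rho}$ for all $s$. Now (3.1.3) and lemma 3.2 give
$$m_\rho\pi\in R^\times m_{\tau\rho},\qquad m_\rho Y_{\rho(b)}=u_bm_\rho\quad(1\le b\le l),\qquad m_\rho T_a\in R^\times m_{\sigma_a\rho}+Rm_\rho.\tag{5.3.1}$$
For the last formula, note that $e_i$ brings two particles to the site $i$, and $f_i$ then moves either of them to $i+1$, each with a nonzero coefficient.

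It follows that $m_1T_\rho$ is a nonzero multiple of $m_\rho$ plus a combination of the $m_{\rho'}$ with $\ell(\rho')<\ell(\rho)$. So the $m_1T_\rho$ are independent over $R$, and the vectors $m_1Y^\mu T_\rho=u^\mu m_1T_\rho$ are independent over $\mathbb C$. By 1.2, the map $h\mapsto m_1h$ is injective on $\ddot{\mathbf H}$. $\square$

## 6. Conclusion.

**6.1. Theorem.** *Let $q$ be no root of unity, let $x=d^{-n-1}q^{n+1}$, $c=y=1$ and $1\le l<n$. For every right $\ddot{\mathbf H}$-module $M$, the action of $\mathbf U$ on $M\otimes_{\mathbf H}V^{\otimes l}$ has a unique extension to $\ddot{\mathbf U}$ with trivial central charge such that*
$$E_0(z)(m\otimes v_1\otimes\dots\otimes v_l)=m\,\delta(zY_1)\,\pi\otimes v_2\otimes\dots\otimes v_l\otimes v_{n+1}.\tag{6.1.1}$$
*The resulting functor is an equivalence from right $\ddot{\mathbf H}$-modules to integrable left $\ddot{\mathbf U}$-modules of level $l$ with trivial central charge.*

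*Proof.* Let $\varphi:G(W)\to G(W')$ be $\ddot{\mathbf H}$-linear. Its graph is a submodule of $G(W\oplus W')$. By proposition 4.2, the graph of $J(\varphi)$ is a $\ddot{\mathbf U}$-submodule of $W\oplus W'$, so $J(\varphi)$ is $\ddot{\mathbf U}$-linear. Thus $G$ is fully faithful.

The essential image of $G$ is closed under direct sums and, by proposition 4.2, under submodules and quotients. By proposition 5.3 it contains $\ddot{\mathbf H}$, hence every module. So $G$ is an equivalence.

In other words, each $J(M)$ has a unique structure of object of $\mathcal C$ which extends the action of $\mathbf U$ and for which section 3 returns the given action of $\ddot{\mathbf H}$ on $M$. The latter condition is equivalent to (6.1.1), since $\mathbf H$, $\pi^{\pm1}$ and $Y_1^{\pm1}$ generate $\ddot{\mathbf H}$. $\square$

**6.2. Remarks.** The action defined in [VV, 3.5] satisfies (6.1.1), so by uniqueness our functor is theirs. Their closed formulas were not needed above, and they can be recovered as follows.

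**(i)** Let $1\le i\le n$ and let $\mathbf j$ be non-decreasing, with $\mathbf j^{-1}(i)=\,]r,p]$ and $\mathbf j^{-1}(i+1)=\,]p,t]$. Then
$$K_i^\pm(z)(m\otimes v_{\mathbf j})=m\prod_{r<a\le p}\theta_1^\pm(qzY_a)\prod_{p<a\le t}\theta_{-1}^\pm(q^{-1}zY_a)\otimes v_{\mathbf j}.$$
This identity passes to sums, submodules and quotients, so we may take $m=m_\rho\in G(L)$. Go from $(1,\dots,l)$ to $\mathbf j$ by first lowering the entries with $j_a<a$, for increasing $a$, and then raising those with $j_a>a$, for decreasing $a$. Each Chevalley generator used moves an entry which is alone at its site. Hence $m_\rho\otimes v_{\mathbf j}\in R\,\xi_{\mathbf j\rho}$, where $\mathbf j$ is extended by $j_{a+l}=j_a+N$. The formula now follows from 5.2 and (5.3.1).

If $p<t$, let $\mathbf j'$ be obtained by lowering $j_{p+1}$ by one. By 2.3, $e_iv_{\mathbf j}=Av_{\mathbf j'}$ with
$$A=q^{1-t+p}(1+T_{p+1}+T_{p+2}T_{p+1}+\dots+T_{t-1}\cdots T_{p+1}).$$
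On $m\otimes v_{\mathbf j}$ the element $h_i$ multiplies $m$ by $\eta_{\mathbf j}=q\sum_{j_a=i}Y_a-q^{-1}\sum_{j_a=i+1}Y_a$. This commutes with $A$, and $\eta_{\mathbf j'}-\eta_{\mathbf j}=[2]Y_{p+1}$. So (2.2.1) and its lowering analogue give, by induction on the modes,
$$E_i(z)(m\otimes v_{\mathbf j})=mA\,\delta(zY_{p+1})\otimes v_{\mathbf j'}.$$
In the same way $F_i(z)$ is obtained from $f_i$ by inserting $\delta(zY_p)$. These are the formulas of [VV, 3.3].

**(ii)** The formulas for $e_0$, $f_0$ in [VV, remark 3.5] are the operators attached in [CP, 4.2] to the $X_a$, which satisfy the Chevalley relations with $\mathbf U$ by the direct computation given there. For $\mathbf v$ as in (3.1.1), they exchange $m\otimes v_1\otimes\mathbf v$ and $mX_1\otimes v_N\otimes\mathbf v=m\pi\otimes\mathbf v\otimes v_N$. By lemma 4.1, applied to the differences, they equal our $e_0$, $f_0$. Together with (i) and $(*)$, this determines the whole action.

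**6.3. Remark.** The equivalence fails for $l=n\ge2$ if $x\ne q^{2n}$. The relabelling $i\mapsto-i$ identifies the algebras $\ddot{\mathbf U}$ with parameters $d$ and $d^{-1}$. Pull back the module $L(u)$ of the second algebra. The result has trivial central charge, and over $\mathbf U$ it is a sum of copies of $V^*$, the $n$-th $q$-exterior power of $V$. So it has level $n$. If it were $J(M)$ for an $\ddot{\mathbf H}$-module $M$, then $T_1=-1$ on $M\neq0$. Relations (1.1.1) and (1.1.2) would give $Y_{a+1}=q^2Y_a$ for all $a$, hence $x=q^{2n}$.
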